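\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\mdr}{mdr}

\title{A classification of Ziegler pairs with at most nine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Ziegler pair of complex line arrangements has at least nine lines, and that exactly ten intersection lattices of nine lines carry such a pair. The minimal degree of a Jacobian relation varies on only two of them.
\end{abstract}

\section{Introduction}

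Let $\A$ be a set of $d$ lines in the complex projective plane, and put $S=\C[x,y,z]$. Choose an equation $\alpha_H$ for each $H\in\A$, and put $Q=\prod_H\alpha_H$. Write $D(\A)$ for the module of derivations $\theta$ of $S$ such that each $\alpha_H$ divides $\theta(\alpha_H)$, graded by the degree of the coefficients. Its quotient $D_0(\A)$ by the multiples of the Euler derivation $\theta_E$ is the module of syzygies of the partial derivatives of $Q$. It has a minimal resolution
\[
0\to\bigoplus_j S(-b_j)\to\bigoplus_i S(-a_i)\to D_0(\A)\to0 .
\]
We call $(a_1,a_2,\dots;b_1,b_2,\dots)$ the \emph{type} of $\A$, and we put $\mdr(\A)=\min_i a_i$. The type records the graded Betti numbers of the Jacobian algebra of $Q$. Two arrangements form a \emph{Ziegler pair} if they have isomorphic intersection lattices and different types. The pair is \emph{classical} if the two values of $\mdr$ differ.

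\begin{problem}[cf.\ Dimca and Pokora {\cite[Section 1]{DP1}}]\label{problem}
Find all intersection lattices of at most nine lines that carry a Ziegler pair, and decide which of them carry a classical one.
\end{problem}

Dimca and Pokora \cite{DP1} proved that there is no classical pair with $d\le8$. They made no claim about the whole resolution in this range, and they left the case $d=9$ open. The following examples are known.
\begin{itemize}
\item Ziegler \cite{Zie} found a pair of nine lines with $\mdr=5$ and $6$; see also Yuzvinsky \cite{Yuz}.
\item Dimca and Pokora \cite{DP2} found a pair of nine lines with $\mdr=4$ and $5$.
\item They also found pairs of ten and of eleven lines whose Jacobian algebras have the same Hilbert function \cite{DP1}.
\end{itemize}

We solve Problem \ref{problem}. The lattices $\Lambda_1,\dots,\Lambda_{10}$ below all have nine lines and are defined in Section \ref{sec:construction}.

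\begin{theorem}\label{main}
An intersection lattice of at most nine complex lines carries a Ziegler pair if and only if it is one of $\Lambda_1,\dots,\Lambda_{10}$. Exactly two types occur on each of these lattices:
\begin{center}
\begin{tabular}{lll}
\toprule
$\Lambda_1$ & $(6,6,6,6,6,6;\,7,7,7,7)$ & $(5,6,6,6;\,7,8)$\\
$\Lambda_2$ & $(5,5,5,5;\,6,6)$ & $(4,5,6;\,7)$\\
$\Lambda_3,\dots,\Lambda_{10}$ & $(5,5,5;\,7)$ & $(5,5,5,6;\,6,7)$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

In particular, the lattice determines the whole resolution when $d\le8$. When $d=9$, it determines $\mdr$ and the Hilbert function except on $\Lambda_1$ and $\Lambda_2$, which are therefore the lattices of \cite{Zie} and \cite{DP2}. The other eight lattices give the smallest possible Ziegler pairs with equal Hilbert functions.

\section{Construction}\label{sec:construction}

A \emph{block} is the set of all lines of $\A$ through a point of multiplicity at least three. The blocks determine the lattice. The \emph{degree} of a line is the number of blocks containing it. A \emph{parallel class} is a partition of nine lines into three blocks. The forms $\alpha_H$, viewed in the dual plane, are the \emph{dual points} of $\A$.

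The lines of $\Lambda_1$ are indexed by the edges of $K_{3,3}$, and its blocks are the six sets of edges at a vertex.

For finite sets $U,V,W\subset\C$, let $\A^+(U,V,W)$ consist of the lines
\[
x=uz\quad(u\in U),\qquad y=vz\quad(v\in V),\qquad x+y=wz\quad(w\in W).
\]
For sets of integers, let $\A^\times(U,V,W)$ consist of the lines $x=2^uz$, $z=2^vy$ and $x=2^wy$. In both arrangements, the lines indexed by $u,v,w$ are concurrent exactly when $u+v=w$. Hence the lattices are isomorphic. The centers of the three pencils are collinear in $\A^+$ but not in $\A^\times$. We define six lattices in this way:
\begin{center}
\begin{tabular}{llll}
\toprule
 & $U$ & $V$ & $W$\\
\midrule
$\Lambda_2$ & $0,1,2$ & $0,1$ & $0,1,2,3$\\
$\Lambda_3$ & $0,1,3$ & $0,1$ & $0,1,2,3$\\
$\Lambda_4$ & $0,2,3$ & $0,1$ & $0,1,2,3$\\
$\Lambda_5$ & $0,1,2$ & $0,1$ & $0,1,2,4$\\
$\Lambda_6$ & $0,1,2$ & $0,1,2$ & $0,1,2$\\
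$\Lambda_7$ & $0,1,2$ & $0,1,3$ & $1,2,3$\\
\bottomrule
\end{tabular}
\end{center}

The last three lattices have their lines indexed by the sets
\[
\Lambda_8\colon\{1,4,\dots,25\}\subset\Z/27,\qquad
\Lambda_9\colon\{1,4,\dots,25\}\subset\Z/30,\qquad
\Lambda_{10}\colon(\Z/12)\setminus\{2,6,7\},
\]
and their blocks are the three-element subsets with sum zero. A cyclic group embeds in the group of a smooth cubic and in the group of smooth points of a nodal cubic. So each of these lattices is realized by dual points on a cubic of either kind. Writing $i$ for $3i+1$ in the first two cases, and $a=10$, $b=11$ in the third, the blocks are
\begin{align*}
\Lambda_8&\colon\ 017,\ 026,\ 035,\ 125,\ 134,\ 278,\ 368,\ 458,\ 467;\\
\Lambda_9&\colon\ 018,\ 027,\ 036,\ 045,\ 126,\ 135,\ 234,\ 478,\ 568;\\
\Lambda_{10}&\colon\ 01b,\ 039,\ 048,\ 138,\ 345,\ 3ab,\ 49b,\ 58b,\ 59a.
\end{align*}
None of these three has a parallel class, because the sum of the nine group elements is not zero.

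The ten lattices are pairwise non-isomorphic. Indeed, $\Lambda_6,\dots,\Lambda_{10}$ have nine blocks and respectively $3,1,0,1,2$ lines of degree four, and $\Lambda_7$ has a parallel class. The lattices $\Lambda_2,\dots,\Lambda_5$ have a unique quadruple point, and the three pencils can be recovered from it. Among them, only $\Lambda_2$ has seven triple points, and only $\Lambda_5$ has a line of degree one. The $U$-line of degree two and the $W$-line of degree three share a block in $\Lambda_4$ but not in $\Lambda_3$.

\section{Preliminaries}

Let $m_P$ be the multiplicity of a point $P$, and let $m=\max_Pm_P$. Pencils are free, so we assume $m<d$. Put $h(k)=\dim D_0(\A)_k$. A \emph{relation of degree $b$} is a summand $S(-b)$ in the left term of the minimal resolution.

The sheaf of $D_0(\A)$ is the rank two bundle $E=T_{\PP^2}(-\log\A)(-1)$. We have $H^0_*(E)=D_0(\A)$, $c_1(E)=1-d$ and $c_2(E)=\sum_P(m_P-1)-d+1$, the sum being over the intersection points \cite{Sch}. Thus $\chi(E(k))$ depends only on the lattice. If $m\le3$ and there are $t$ triple points, Riemann--Roch gives
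\begin{equation}\label{RR}
\chi(E(d-5))=t-2d+8,\qquad\chi(E(d-4))=t-d+3,\qquad\chi(E(d-3))=t .
\end{equation}
We also use the bound of Dimca and Sernesi \cite[Theorem 2.1]{DS}:
\begin{equation}\label{DS}
\mdr(\A)\ge 2d/m-2 .
\end{equation}

At a point lying on exactly $k\ge1$ lines $v=c_iu$, Saito's criterion gives the local basis
\begin{equation}\label{basis}
u\partial_u+v\partial_v,\qquad \prod_{i=2}^k(v-c_iu)\,(\partial_u+c_1\partial_v)
\end{equation}
of the logarithmic vector fields. Let $L$ be a line meeting the lines of $\A\setminus\{L\}$ in $n_L$ points. At each of them, the radial field in \eqref{basis} restricts to a generator of the logarithmic tangent sheaf of $L$. Therefore
\begin{align}
0\to\OO_L(n_L-d)\to E|_L\to\OO_L(1-n_L)\to0&\qquad\text{if }L\in\A,\label{in}\\
0\to\OO_L(1-n_L)\to E|_L\to\OO_L(n_L-d)\to0&\qquad\text{if }L\notin\A.\label{out}
\end{align}

The next sequence is due to Faenzi and Vall\`es \cite{FV}. We include a proof because we need the scheme structure of $Z$.

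\begin{lemma}\label{pencil}
Let $m_P=m$. For each intersection point $P'\ne P$ with $\overline{PP'}\notin\A$, take the subscheme of $\overline{PP'}$ of length $m_{P'}-1$ supported at $P'$. Let $Z$ be the union of these schemes. There is an exact sequence
\[
0\to S(m-d)\to D_0(\A)\to I_Z(1-m)\to0 .
\]
\end{lemma}

\begin{proof}
Let $P=(0:0:1)$, and let $g(x,y)$ define the lines through $P$. Send $\theta$ to $(x\theta(y)-y\theta(x))/g$. The kernel is generated by $(Q/g)\partial_z$. Near $P$, the field $g_y\partial_x-g_x\partial_y$ maps to a unit. Near $P'\ne P$, choose affine coordinates $(u,v)$ centered at $P'$ in which the lines through $P$ are $u=\text{const}$. Up to a unit, the map is $\theta\mapsto\theta(u)/g$. If $g(P')=0$, the radial field maps to a unit. If $g(P')\neq0$ and $P'$ lies on $\A$, the image is $(u,v^{m_{P'}-1})$ by \eqref{basis}. Off $\A$ the map is onto. This gives the sequence of sheaves, and we take sections using $H^1_*(\OO)=0$.
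\end{proof}

Let $R\subset\C^\A$ be the space of linear relations among the $\alpha_H$. Let $R_2\subset R$ be spanned by the relations supported on a block, and put $f=\dim R/R_2$. The arrangement is called \emph{formal} when $f=0$. The connection between formality and syzygies of high degree is known from DiPasquale, Sidman and Traves \cite{DST}. We need the following form of it.

\begin{lemma}\label{top}
Let $c$ be the number of classes of the equivalence relation on $\A$ generated by lying in a common block.
\begin{enumerate}
\item $h(d-4)=\chi(E(d-4))+f$, and $h(k)=\chi(E(k))$ for $k\ge d-3$.
\item There are no relations of degree at least $d$. There are $f$ relations of degree $d-1$, and $h^1(E(1))-3f+c-1-h(1)$ relations of degree $d-2$.
\item The type is determined by the lattice, the function $h$, and the numbers of relations in the degrees at most $d-3$.
\end{enumerate}
\end{lemma}

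\begin{proof}
Via $\theta\mapsto(\theta(\alpha_H)/\alpha_H)_H$, the module $D(\A)$ is the kernel of
\[
S(-1)^\A\to S\otimes R^*,\qquad (g_H)\mapsto\Bigl(r\mapsto\sum_Hr_Hg_H\alpha_H\Bigr).
\]
If $N$ is the image, then $M:=H^1_*(E)=N^{\mathrm{sat}}/N$. In particular $M_k=0$ for $k<0$.

Let $\varphi\in R^*$. If $\varphi$ lies in the image near a point $P$, evaluation at $P$ shows that $\varphi$ kills the relations among the lines through $P$. Conversely, such a functional has the form $\varphi(r)=\sum_{H\not\ni P}\gamma_Hr_H$, and it is the image of the local section with $g_H=\gamma_H/\alpha_H$ for $H\not\ni P$ and $g_H=0$ otherwise. Hence $M_0=(R/R_2)^*$. Serre duality gives $H^i(E(k))^*=H^{2-i}(E(d-4-k))$, and (1) follows.

Dualizing the minimal resolution gives a minimal presentation of $H^1_*(E^\vee)=M(d-1)$. So the relations of degree $b$ correspond to the minimal generators of $M$ of degree $d-1-b$. It remains to find the kernel of $S_1\otimes M_0\to M_1$, which is $N_1\cap(S_1\otimes M_0)$. A constant vector $(g_H)$ maps into $S_1\otimes M_0$ exactly when $\sum_H r_Hg_H\alpha_H=0$ for every $r\in R_2$. This means that $(g_H)$ is constant on each block. The kernel thus has dimension $c-\dim D(\A)_1=c-1-h(1)$, which proves (2).

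The lattice and $h$ determine $f$ and $h^1(E(1))=h(1)+h(d-5)-\chi(E(1))$. Once the relations are known, $h$ determines the generators. This proves (3).
\end{proof}

The \emph{core} of $\A$ is obtained by repeatedly deleting a line of degree at most one. It may be empty.

\begin{lemma}\label{core}
Let $d\le9$. A non-empty core is formal, with two exceptions: $\Lambda_1$, where $f\le1$, and one lattice with nine lines and seven blocks of size three, where $f=1$. Consequently $f$ is constant on the realizations of every lattice other than $\Lambda_1$.
\end{lemma}

\begin{proof}
The space $\C^\A/R_2$ has dimension $3+f$. Deleting a line of degree one does not change its dimension, and deleting a line of degree zero lowers it by one. So the last assertion follows from the first.

Assume that all degrees are at least two and that $f\ge1$. View the elements of $\A$ as points of $\PP(\C^\A/R_2)$. They are not coplanar. They project to the dual points, so three of them are collinear exactly when they lie in a block.

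Suppose that a block $B$ has at least four elements. The planes through $B$ divide the at most five other points into at least two classes. Each point of $B$ lies in a second block, so at least four pairs lie within a class. The class sizes are therefore $(4,1)$ or $(3,2)$. Every block other than $B$ then lies in one of the two planes and has at least two points outside $B$. A point of the smaller class has degree at most one, a contradiction. Thus all blocks have size three.

Suppose that a point $p$ lies in three blocks $B_1,B_2,B_3$. At most two points lie outside their union, and each of those lies in a block with two points of the union. Hence the $B_i$ are not coplanar, and each outside point lies in exactly one of the planes $\Pi_{ij}=\langle B_i,B_j\rangle$. Every further block contains an outside point. The six points of $\bigcup_iB_i\setminus\{p\}$ all need a second block. So, after renumbering, there are two outside points $u\in\Pi_{12}$ and $v\in\Pi_{13}$. No block contains both, since its third point would lie in $\Pi_{12}\cup\Pi_{13}$. Thus $u$ lies in two blocks joining $B_1$ to $B_2$, and $v$ lies in two blocks joining $B_1$ to $B_3$. This is the second exception. In any realization of it, the relations on $B_1\cup B_2\cup\{u\}$ and on $B_1\cup B_3\cup\{v\}$ form two three-dimensional spaces with a non-zero intersection. So $\dim R_2\le5$ and $f\ge1$. Four points span the configuration, so $f=1$.

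Otherwise all degrees equal two. The blocks are then the vertices of a simple cubic graph with $d$ edges, which is $K_4$, the triangular prism or $K_{3,3}$. For $K_4$, the edges of a triangle span all the points. For the prism, the span of each triangle contains the three non-collinear points given by the joining edges. In both cases $f=0$. For $K_{3,3}$, the edges of a four-cycle span all the points, so $f\le1$.
\end{proof}

\begin{lemma}\label{linear}
\begin{enumerate}
\item Let $r=\mdr(\A)$. If $h(r)\le2$, there is no relation of degree $r+1$. If $h(r)=3$, there is at most one.
\item Let $d\le9$, $m=3$ and $t\le9$. If the core has eight lines and eight blocks, or nine lines and nine blocks, then $h(d-4)=3$. Otherwise $h(d-4)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A rank one submodule of $D_0(\A)$ with torsion-free quotient is reflexive, hence free. So two elements of degree $r$ that are independent over $\C$ are independent over $S$. The syzygies of three such elements form a free module of rank one with no constant element.

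(2) By \eqref{RR} and Lemma \ref{top}, $h(d-4)=t-\dim R_2$. The right side is unchanged on passing to the core. For a non-empty core with invariants $d',t',f'$, it equals $t'-d'+3+f'$. This is at most two for the exceptions in Lemma \ref{core}. For the other cores, $f'=0$ and $t'\le d'$. Equality requires $d'\ge7$, and the Fano plane is not realizable over $\C$.
\end{proof}

An arrangement with $d=9$ and $m=3$ is a \emph{net} if its lines fall into three classes of three such that two lines from different classes always meet on a line of the third class. This is a property of the lattice.

\begin{lemma}\label{net}
Let $d=9$ and $m=3$. Then $h(4)\ne0$ if and only if $\A$ is a net. Moreover, $h(4)\ge2$ if and only if $t=12$, and then $D_0(\A)=S(-4)^2$.
\end{lemma}

\begin{proof}
If $\A$ is a net, the cubics $Q_1,Q_2,Q_3$ of the three classes lie in a pencil by Noether's theorem. Then $\nabla Q_1\times\nabla Q_2$ is a non-zero element of $D_0(\A)_4$.

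For the converse we use a theorem of Libgober \cite{Lib}: if $m\le3$ and the monodromy acts non-trivially on $H^1(F,\C)$, where $F=\{Q=1\}\subset\C^3$, then $Q=Q_1Q_2Q_3$ with linearly dependent forms $Q_i$ of equal degree. Such an arrangement is a net.

Let $0\ne\theta\in D_0(\A)_4$ and $\omega=\iota_\theta\iota_{\theta_E}(dx\wedge dy\wedge dz)$. The monodromy is multiplication by $\zeta=e^{2\pi i/9}$, and it multiplies $\omega|_F\ne0$ by $\zeta^6\ne1$. Logarithmic forms on a normal crossing compactification inject into cohomology \cite[3.2.13--3.2.14]{Del}. So it suffices to show that $\omega|_F$ is logarithmic.

Let $\omega_0,Q_0$ be the restrictions to an affine chart, say $z=1$. On $F$ we have $\omega=z^{-3}\omega_0/Q_0$ and $|z^{-3}|=|Q_0|^{1/3}$. Away from the triple points, $\omega_0/Q_0$ is logarithmic. At a triple point with cubic equation $g(u,v)$, the radial and Hamiltonian fields form a local basis, so $\omega_0=a(u\,dv-v\,du)+b\,dg$. In a chart $v=us$ of the blow-up, the form
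\[
\frac{u\,\omega_0}{g}=\frac{a\,ds}{g(1,s)}+bu\,\frac{dg}{g}
\]
is logarithmic, and $|Q_0|^{1/3}/|u|$ is locally bounded. Take a normal crossing compactification of $F$ that maps to the blow-up of all triple points. There $\omega$ is locally a bounded, hence holomorphic, function times a logarithmic form, as required.

If $t=12$, then $h(4)\ge\chi(E(4))=2$. If $h(4)\ge2$, then \eqref{DS}, the proof of Lemma \ref{linear}(1) and Saito's criterion give $D_0(\A)=S(-4)^2$, so $t=12$.
\end{proof}

\section{Nine triple points}

In this section $\A$ has nine lines, $m=3$ and $t=9$. We also assume that all degrees are at least two and that $\A$ is not a net. By the previous section,
\[
f=0,\qquad h(4)=0,\qquad h(5)=3,\qquad h(6)=9,\qquad h^1(E(1))=1 .
\]
There is one relation of degree seven and at most one of degree six. So the type is $(5,5,5;7)$ or $(5,5,5,6;6,7)$. We call $\A$ \emph{special} in the second case.

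The proof of the next lemma uses the correspondence between sections of $E|_L$ and curves in the dual plane with a multiple point, which comes from \cite{FV,CHMN}.

\begin{lemma}\label{cubic}
$\A$ is special if and only if its dual points lie on three concurrent lines or in the smooth locus of an irreducible singular cubic.
\end{lemma}

\begin{proof}
We first show that $\A$ is special exactly when $H^0(E(2)|_L)\ne0$ for some line $L$. Let $\theta_1,\theta_2,\theta_3$ be a basis of $H^0(E(5))$. The quadrics $q_1=\theta_2\wedge\theta_3$, $q_2=\theta_3\wedge\theta_1$ and $q_3=\theta_1\wedge\theta_2$ are non-zero and satisfy $\sum_iq_i\theta_i=0$. If $H^0(E(2)|_L)\ne0$, then $E(5)|_L$ has a negative summand. So every $q_i$ vanishes on $L$, and dividing by its equation gives a linear relation.

Conversely, suppose that $\sum_i\ell_i\theta_i=0$ is a non-trivial linear relation. The $\ell_i$ are linearly independent by the proof of Lemma \ref{linear}(1). Hence $q_i=\lambda\ell_i$ for a linear form $\lambda$, and the $\theta_i$ define a map $T_{\PP^2}(-1)\to E(5)$ with determinant $\lambda$. Its cokernel is a line bundle on $L=\{\lambda=0\}$ with Euler characteristic $3-3=0$. So $E|_L$ maps onto $\OO_L(-6)$ with kernel $\OO_L(-2)$.

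Now suppose that $0\ne s\in H^0(E(2)|_L)$, where $L=\{\lambda=0\}$. A line of $\A$ has $4\le n_L\le6$, so \eqref{in} shows that $L\notin\A$. By \eqref{out}, either $n_L=3$ or $n_L\ge7$. In the first case the dual points lie on three lines through $\lambda$.

In the second case, represent $s$ by a quadratic map $\ker\lambda\to\C^3$. Its normal component $\sigma=\lambda\circ s$ is non-zero by \eqref{out}. The cubic
\[
C(\ell)=\ell\bigl(s(\ell\times\lambda)\bigr)
\]
in the dual plane contains all the dual points. It has a double point at $\lambda$ with tangent cone $\sigma(\ell\times\lambda)$. We claim that $C$ is irreducible.

If $C$ is a union of lines, then it has three components, each carrying a block. Two of them pass through $\lambda$, which gives $n_L\le5$, a contradiction. Suppose that $C$ is the union of a smooth conic and a line. Each of the nine blocks has a point on the line, and degrees are at most four. So the line carries a block, two of whose points $p,q$ have degree four. This block corresponds to a triple point on $L$, where $\sigma$ vanishes to order two by \eqref{basis}. Hence the line is tangent to the conic at $\lambda$. View the conic as a parabola. The chords through $p$ then join points whose parameters have a fixed sum $c_p$, and likewise for $q$, with $c_p\ne c_q$. The sum of all six parameters equals both $3c_p$ and $3c_q$, a contradiction. This proves the claim.

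For the other implication, three concurrent lines give a line $L\notin\A$ with $n_L=3$, and \eqref{out} applies. Suppose instead that the dual points are smooth points of an irreducible cubic $C$ with singular point $\lambda$. Then $L=\{\lambda=0\}$ is not in $\A$ and contains no intersection point. Since $C$ lies in the square of the ideal of $\lambda$, we can write $C(\ell)=\ell(s(\ell\times\lambda))$ with $s$ quadratic. The equation $C(\alpha_H)=0$ says that $s$ is tangent to $H$ at $H\cap L$. So $s$ is a section of $E(2)|_L$, and it is non-zero because $C\ne0$.
\end{proof}

\begin{lemma}\label{five}
A lattice satisfying the assumptions of this section has both special and non-special realizations if and only if it is one of $\Lambda_6,\dots,\Lambda_{10}$.
\end{lemma}

\begin{proof}
In every case below we will check the following property:
\[
(*)\quad\text{there are two disjoint blocks such that the three other elements do not form a block.}
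\]
It implies that only one cubic contains the dual points. Indeed, a pencil of cubics would have a member containing the line of the first block. That member would also contain the line of the second block, and the last three points would be collinear.

Given $(*)$, Lemma \ref{cubic} shows that $\A^+$ is special and $\A^\times$ is not for $\Lambda_6$ and $\Lambda_7$. It also shows that the nodal realizations of $\Lambda_8,\Lambda_9,\Lambda_{10}$ are special and the smooth ones are not. Furthermore, a special realization of a lattice with $(*)$ gives one of two labelings.
\begin{itemize}
\item If there is a parallel class, the realization has the form $\A^+$. So the elements have labels in $\C$, distinct within each block of the class, such that a transversal triple is a block exactly when its sum is zero.
\item If there is none, the elements are distinct points of the group $\C$ or $\C^*$ of an irreducible singular cubic, and the blocks have sum zero in this group.
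\end{itemize}
We now list all the lattices. The degrees lie between two and four and have sum $27$.

\emph{At least two elements $p,q$ have degree four.} They lie in a block $pqr$. Their other blocks form a hexagon on the remaining elements $0,\dots,5$:
\[
p01,\ p23,\ p45,\qquad q12,\ q34,\ q50 .
\]
Each of the two further blocks is $024$, or $135$, or consists of $r$ and a diagonal. At least one of them contains $r$. Up to the symmetries of the hexagon, the possibilities are
\[
\{024,r03\},\quad\{024,r13\},\quad\{r03,r14\},\quad\{r03,r15\},\quad\{r02,r35\},\quad\{r02,r13\}.
\]
The blocks $p01$ and $q34$ give $(*)$. The first case is $\Lambda_6$, being the only one with three elements of degree four. The second is $\Lambda_{10}$, being the only other one with a block disjoint from $pqr$. We show that the remaining four have no special realization. Write $e_i$ for the label of $i$.

The third and fourth cases have the parallel class $r03,p45,q12$. Normalize the labels so that $p=q=r=0$. Then $e_1=e_5=-e_0$ and $e_2=e_4=-e_3$. The block $r14$ forces a tenth block $r25$, and the block $r15$ forces $e_0=r$. Both are impossible.

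The last two cases have no parallel class, because removing a short diagonal isolates a vertex of the hexagon. Write the group additively and put $\delta=p-q$. The hexagon gives
\[
3\delta=0,\qquad\{e_0,e_2,e_4\}=e_0+\langle\delta\rangle,\qquad\{e_1,e_3,e_5\}=e_1+\langle\delta\rangle .
\]
The two further blocks give $2(e_1-e_0)\in\langle\delta\rangle$. So the $e_i$ form a coset $e_0+G$ of a subgroup $G$ of order six, which must be the whole $6$-torsion subgroup. The block $pqr$ gives $6e_0\in\langle\delta\rangle$, hence $3e_0\in G$. Then $p=-e_0-e_1\in e_0+G$ is one of the $e_i$, a contradiction.

\emph{Exactly one element $p$ has degree four.} The five blocks avoiding $p$ cover seven elements twice and one element once. Their intersection graph has degrees $3,3,3,3,2$, and there is only one such graph. So we may name the eight elements
\[
13,\ 14,\ 23,\ 24,\ 34,\ 15,\ 25,\ 5,
\]
the block $B_i$ consisting of the names that contain the digit $i$. The blocks through $p$ divide the names into pairs without a common digit. By symmetry, $5$ is paired with $34$ or with $13$. Up to exchanging the digits $3$ and $4$, the pairing is then
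\[
(5,34),(15,23),(25,14),(13,24)\qquad\text{or}\qquad(5,13),(15,24),(14,23),(25,34).
\]
The blocks $B_3$ and $B_5$ give $(*)$. Since $\Lambda_7$ and $\Lambda_9$ are non-isomorphic and belong to this case, they are these two lattices.

\emph{All degrees equal three.} There are exactly three combinatorial configurations $(9_3)$; see \cite{Gru}. One is $\Lambda_8$. It has disjoint blocks and no parallel class, so $(*)$ holds.

Suppose that there is a parallel class, and let $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$ be two of its blocks. The six other blocks give a hexagon with edges
\[
u_1v_2,\quad u_3v_2,\quad u_3v_1,\quad u_2v_1,\quad u_2v_3,\quad u_1v_3 .
\]
The third block of the class divides these edges into non-adjacent pairs. Pairing opposite edges gives a net, which we have excluded. Up to symmetry, the only other pairing is
\[
(u_1v_2,u_2v_1),\qquad(u_3v_2,u_1v_3),\qquad(u_3v_1,u_2v_3).
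\]
Its double points form a triangle and a hexagon, so it is not a net. It is therefore the third configuration. The blocks containing $u_1v_2$ and $u_3v_1$ give $(*)$. In an additive labeling, the first pair gives $u_1-u_2=v_1-v_2$, and the other two give $u_1-u_2=v_2-v_1$. Hence $u_1=u_2$, and there is no special realization.
\end{proof}

\section{Proof of the theorem}

Fix a lattice with $d\le9$. By Lemmas \ref{top} and \ref{core}, the values $h(k)$ with $k\ge d-4$ are the same for all realizations unless the lattice is $\Lambda_1$. It remains to examine $h(k)$ for $k\le d-5$ and the relations of degree at most $d-3$.

\paragraph{The case $m=2$.} By \eqref{DS}, $D_0(\A)$ vanishes in degrees at most $d-3$. So the type is constant.

\paragraph{The case $d-m\le4$.} We use Lemma \ref{pencil}; the length of $Z$ is determined by the lattice and the choice of $P$. For $k\le d-5$ we have $k+1-m\le0$, so $h(k)$ depends only on whether $Z$ is empty. A relation of degree at most $d-3$ can come only from a syzygy of $I_Z$ of degree at most two, and this requires $Z$ to be one reduced point. In that case we have a resolution
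\[
0\to S(-m-1)\to S(-m)^2\oplus S(m-d)\to D_0(\A)\to0 .
\]
It is minimal unless $d=2m+1$. If $d=2m+1$, its constant entry is non-zero because $E$ is locally free. So the type is constant.

\paragraph{The case $d=8$, $m=3$.} Here $\mdr(\A)\ge4$ by \eqref{DS}, so $h$ is constant. By Lemma \ref{linear}, there is no relation of degree five unless $t=8$. If $t=8$, then $h(4)=3$ and $h(5)=8<9$, so there is exactly one. This completes the proof for $d\le8$.

\paragraph{The case $d=9$, $m=4$.} Lemma \ref{pencil} gives $0\to S(-5)\to D_0(\A)\to I_Z(-3)\to0$. If $Z$ is one reduced point, then $\A$ is free, as above. Otherwise the type is obtained from that of $I_Z$ by adding three to every degree and inserting a generator of degree five. In particular, it is constant if $Z$ has length at most two.

Suppose that a line $L$ meets $Z$ in length at least three. Every point of $Z$ lies on at least two of the five lines avoiding $P$. If $P\notin L$, then $L\cap Z$ is reduced, and two of its points share a line of $\A$. If $P\in L$, then distinct points of $L\cap Z$ use disjoint sets of lines. So one of the following holds:
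\begin{enumerate}
\item[(a)] $L\in\A$, and $L\cap Z$ has length three or four;
\item[(b)] $P\in L$, and $L\cap Z$ has length three and is supported at a quadruple point;
\item[(c)] $P\in L$, and $L\cap Z$ has length three and is supported at a triple point and a double point.
\end{enumerate}
The lattice detects (a) and (b).

If $Z$ has length at least five, it is not collinear, so $h$ is constant. It lies on at most two independent conics. If there are two, they have a common factor by B\'ezout's theorem and hence exactly one linear syzygy. So the type is constant.

If $Z$ has length three, then $I_Z$ has type $(1,3;4)$ when $Z$ is collinear and $(2,2,2;3,3)$ otherwise. If $Z$ has length four, then $I_Z$ has type $(1,4;5)$, $(2,2,3;3,4)$ or $(2,2;4)$, according as its longest collinear subscheme has length four, three or two. Thus the type can vary only if $Z$ has length three or four and (c) occurs in some realization.

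Such a realization is $\A^+(U,V,W)$ with $|U|=3$, $V=\{0,1\}$ and $|W|=4$. The length of $Z$ is three plus the number of pairs $(u,v)$ with $u+v\notin W$. If there is no such pair, then $|U\cup(U+1)|\le4$. So $U$ is an arithmetic progression with difference one, and the lattice is $\Lambda_2$.

If there is exactly one such pair, we may assume after a reflection that it is $(u_3,1)$, where $U=\{u_1,u_2,u_3\}$. Then $U\subset W$, so $u_3+1\notin U$. The five other sums take at most four values. Up to exchanging $u_1$ and $u_2$, the coincidences among them are
\[
u_1+1=u_2,\qquad\text{or}\qquad u_1+1=u_3,\qquad\text{or}\qquad u_1+1=u_2\ \text{ and }\ u_2+1=u_3 .
\]
These give $\Lambda_3$, $\Lambda_4$ and $\Lambda_5$. For $\Lambda_2,\dots,\Lambda_5$, neither (a) nor (b) occurs, while (c) occurs in $\A^+$ and not in $\A^\times$. This yields exactly the types in Theorem \ref{main}.

\paragraph{The case $d=9$, $m=3$.} By \eqref{DS} and Lemma \ref{net}, $h(k)$ is constant for $k\le4$, and there are no relations of degree at most five. We count the relations of degree six.

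For $\Lambda_1$ we have $h(4)=0$ and $h(5)=f\le1$, so there are none. Lemma \ref{top} with $h^1(E(1))=4$ and $c=1$ gives the two listed types for $f=0$ and $f=1$. Both occur. Indeed, the value $h(5)$ differs on Ziegler's pair \cite{Zie}, and we have seen that this can happen only on $\Lambda_1$.

Suppose that $\A$ is a net. If $t=12$, then $\A$ is free. Otherwise $D_0(\A)_4$ is spanned by one element $\theta$, and the exterior product with $\theta$ identifies $D_0(\A)/S\theta$ with $J(-4)$ for an ideal $J$. The relations of degree six correspond to the linear syzygies of a basis of $J_1$. Their number is $\binom{h(5)-3}{2}$, which is constant.

Suppose that $\A$ is not a net and $t\ge10$. Then $h(4)=0$ and \eqref{RR} give $t=10$ and $h^1(E(1))=h^1(E(4))=0$. By the proof of Lemma \ref{top}, there are $h^1(E(2))=-\chi(E(2))$ relations of degree six, and this number is constant.

Finally, suppose that $\A$ is not a net and $t\le9$. By Lemma \ref{linear}, there is at most one relation of degree six, and there is none unless the core has eight lines and eight blocks, or nine lines and nine blocks. In the first of these cases, the core has three derivations of degree four with a linear relation, as we saw for $d=8$. Multiplying them by the equation of the ninth line shows that the relation is always present. In the second case, Lemma \ref{five} gives exactly $\Lambda_6,\dots,\Lambda_{10}$, with the listed types. \qed

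\section*{AI Disclosure}
This paper was written by the AI model Claude. None of the arguments given here relies on a computer calculation.

\end{document}
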